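\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary Jacquet modules and the relatively supercuspidal spectrum of $\GL_n(F)\bs\GL_n(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
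Let $E/F$ be a quadratic extension of $p$-adic fields. Cai and Fan showed that the relatively supercuspidal representations for $\GL_n(F)\bs\GL_n(E)$ are the products of pairwise non-isomorphic distinguished supercuspidal representations. We give a short proof, valid for all $p$, which needs only basic Bernstein--Zelevinsky theory and the conjugate self-duality of distinguished representations. The main point is that the Jacquet modules of a relatively supercuspidal representation are unitary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a reductive $p$-adic group with center $Z_G$. Every irreducible smooth representation of $G$ embeds in one that is parabolically induced from a supercuspidal representation, and supercuspidal representations are recognized by the support of their matrix coefficients.

Both facts have counterparts for a symmetric subgroup $H\subset G$. An irreducible representation $\pi$ is \emph{distinguished} if $\Hom_H(\pi,\BC)\neq0$. It is \emph{relatively supercuspidal} (RSC) if, in addition, all the relative matrix coefficients
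\[g\longmapsto\ell(\pi(g)v),\qquad \ell\in\Hom_H(\pi,\BC),\quad v\in\pi,\]
have compact support modulo $Z_GH$. In odd residual characteristic, Kato--Takano \cite{KT08} proved that RSC representations are the building blocks of distinguished ones, and characterized them through invariant linear forms on Jacquet modules. Families of examples appear in \cite{Smi,KT20} and a general existence theorem in \cite{Mat}. Proving that a list of examples is complete is a separate problem. Cai--Fan \cite{CF} approached it through Ext-groups, and Yang \cite{Yan} applied their method to further pairs.

\subsection{The Flicker--Rallis case}

From now on, $E/F$ is a quadratic extension of $p$-adic fields, with $p$ arbitrary, and
\[(G,H)=(\GL_n(E),\GL_n(F)).\]
We reprove the following classification.

\begin{thm}[{\cite[Theorem 1.2]{CF}}]\label{main}
The RSC representations of $G$ are exactly the representations $I_P^G\sigma$, where $P=MN$ is a standard parabolic subgroup and $\sigma$ is an irreducible, regular, $(H\cap M)$-distinguished supercuspidal representation of $M$.
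\end{thm}

Writing $\sigma=\sigma_1\boxtimes\cdots\boxtimes\sigma_r$ according to the blocks of $M$, \emph{regular} means that $\sigma_i\not\cong\sigma_j$ for $i\neq j$.

The proof in \cite{CF} converts relative supercuspidality into a statement on top degree Ext-groups by the Schneider--Stuhler duality \cite{NP}, and computes these groups along the double cosets $P\bs G/H$. To show that the list is complete, it also uses the classification of relative discrete series. This rests on the Plancherel formula of Beuzart-Plessis \cite{BP} and on Mok's endoscopic classification for unitary groups \cite{Mok}. We use none of these tools. Our starting point is the following observation.

\begin{prop}[See Proposition \ref{key}]\label{keyintro}
If $\pi$ is RSC, then for each standard parabolic subgroup $P=MN$, the normalized Jacquet module $R_P(\pi)$ embeds into $C_c^\infty((H\cap M)\bs M)$. In particular, $R_P(\pi)$ is unitary and semisimple.
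\end{prop}

The argument for Theorem \ref{main} then has two parts.
\begin{enumerate}[(1)]
\item \emph{The list is complete.} Embed an RSC representation $\pi$ into $I_P^G\sigma$ with $\sigma$ supercuspidal. Proposition \ref{keyintro} shows that $\sigma$ is distinguished, so that $\pi=I_P^G\sigma$. By semisimplicity and Schur's lemma, $\sigma$ occurs only once in $R_P(\pi)$. This says that $\sigma$ is regular.
\item \emph{Each member of the list is RSC.} Regularity rules out certain invariant forms on the Jacquet modules of type $(k,n-2k,k)$. This forces the relative matrix coefficients to vanish near infinity.
\end{enumerate}

The new part is (1), together with Proposition \ref{keyintro}. The filtration used to prove that proposition is a coarse form of the orbit filtration in the geometric lemma \cite{BZ77,Off}. The computation for the closed orbit is standard, and the $L^2$-inner product already serves to prove semisimplicity in \cite[Section 1]{KT08}. What we add is that one central element of $M$ disposes of all the other orbits, which therefore need not be classified.

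Part (2) goes back to Kato--Takano \cite{KT20} and Smith \cite{Smi}, and we follow their idea. They rely on the general asymptotic theory of \cite{KT08,Lag}, and through it on the polar decomposition of Benoist--Oh \cite{BO} and Delorme--S\'echerre \cite{DS}. Section \ref{sec:support} proves directly the small part of that theory which is needed here, with no restriction on $p$.

\subsection{Notations}

The Galois conjugation of $E/F$ is written $x\mapsto\bar x$. Let $\CO$, $\val$ and $|\cdot|$ be the ring of integers, the valuation and the normalized absolute value of $E$. Fix a uniformizer $\varpi$ \emph{of $F$}. For a subgroup $Q\subset G$, put $Q_H=Q\cap H$. For a locally compact totally disconnected space $Y$, put $\CS(Y)=C_c^\infty(Y)$. Groups act on spaces from the right and on functions by right translation.

Representations are smooth and complex, and $\Rep(Q)$ is the category of representations of $Q$. We write $\pi^\vee$ for the contragredient of $\pi$, and $\bar\pi$ for $g\mapsto\pi(\bar g)$.

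A standard parabolic subgroup $P=MN$ of type $(n_1,\dots,n_r)$ is block upper triangular, with $M$ block diagonal and with modulus character $\delta_P$. Since $\mathrm{Lie}(N)=\mathrm{Lie}(N_H)\otimes_FE$, we have
\begin{equation}\label{modulus}
\delta_P^{1/2}|_{P_H}=\delta_{P_H}.
\end{equation}
Normalized induction is denoted by $I_P^G$. For $V\in\Rep(P)$, we put $R_P(V)=\delta_P^{-1/2}\otimes V_N\in\Rep(M)$, where $V_N$ is the space of $N$-coinvariants.

\section{Preliminaries}

We use freely the following basic facts from \cite{BZ76} and \cite[Section 2]{BZ77}. Representations of finite length are admissible. The functor $R_P$ is exact. On $\Rep(G)$ it is left adjoint to $I_P^G$, is transitive, and preserves finite length. An irreducible $\pi\in\Rep(G)$ embeds into some $I_P^G(\sigma_1\boxtimes\cdots\boxtimes\sigma_r)$ with the $\sigma_i$ irreducible and supercuspidal. The multiset $\{\sigma_i\}$ depends only on $\pi$ and is called its \emph{cuspidal support}. The cuspidal support of $\bar\pi^\vee$ is $\{\bar\sigma_i^\vee\}$.

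Beyond these facts, we quote two results.

\begin{thm}[{\cite[Lemma 2.12 and Theorem 4.2]{BZ77}}]\label{BZ}
Let $P=MN$ be standard, and let $\sigma=\sigma_1\boxtimes\cdots\boxtimes\sigma_r\in\Rep(M)$ be irreducible and supercuspidal.
\begin{enumerate}[(i)]
\item As $Q$ runs over the standard parabolic subgroups, the supercuspidal composition factors of the $R_Q(I_P^G\sigma)$, counted with multiplicity, are the $\sigma_{s(1)}\boxtimes\cdots\boxtimes\sigma_{s(r)}$ for $s$ in the symmetric group $S_r$.
\item If $\sigma_i\not\cong\sigma_j\otimes|\det|$ for all $i,j$, then $I_P^G\sigma$ is irreducible.
\end{enumerate}
\end{thm}

Clearly $\sigma$ is $M_H$-distinguished if and only if each $\sigma_i$ is distinguished. In that case the central characters of the $\sigma_i$ factor through the compact group $E^\times/F^\times$. They are therefore unitary, and (ii) applies. The compactness of $E^\times/F^\times$ also shows that compact support modulo $Z_GH$ is the same as compact support modulo $H$.

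\begin{thm}[{\cite[Proposition 12]{Fli}}]\label{Flicker}
An irreducible $\GL_m(F)$-distinguished representation $\rho$ of $\GL_m(E)$ satisfies $\bar\rho^\vee\cong\rho$.
\end{thm}

We shall work with the usual matrix model of $H\bs G$,
\[X=\{x\in G\mid x\bar x=1\},\qquad x\cdot g=g^{-1}x\bar g.\]

\begin{lem}[Hilbert 90]\label{H90}
For each standard parabolic subgroup $P$, including $P=G$, the map $q\mapsto q^{-1}\bar q$ induces a $P$-equivariant homeomorphism $P_H\bs P\cong X\cap P$.
\end{lem}

\begin{proof}
Given $x\in X\cap P$, choose $c\in E^\times$ such that $-c/\bar c$ is not an eigenvalue of $\bar x$. Then $q=c+\bar c\bar x$ lies in $P$, and $qx=\bar q$. So $P$ acts transitively on $X\cap P$, and the stabilizer of $1$ is $P_H$. The orbit map is open by Baire's theorem.
\end{proof}

\section{Jacquet modules of compactly supported functions}

In this section, $P=MN$ is a standard parabolic subgroup of type $(n_1,\dots,n_r)$. We first treat the closed orbit $X\cap P$.

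\begin{lem}\label{closed}
The representation $R_P(\CS(X\cap P))$ embeds into $\CS(M_H\bs M)$.
\end{lem}

\begin{proof}
Identify $X\cap P$ with $P_H\bs P$. For $f\in\CS(P_H\bs P)$, integrate along the $N$-orbits:
\[f^P(m)=\delta_P^{-1/2}(m)\int_{N_H\bs N}f(um)\,du,\qquad m\in M.\]
Conjugation by $h\in M_H$ multiplies $du$ by $\delta_P(h)/\delta_{P_H}(h)$, which is $\delta_P^{1/2}(h)$ by \eqref{modulus}. Hence $f^P$ is left $M_H$-invariant, and $f\mapsto f^P$ induces an $M$-map $R_P(\CS(P_H\bs P))\to\CS(M_H\bs M)$.

Suppose that $f^P=0$. Choose a compact open subgroup $N_0\subset N$ such that $f$ is supported in $P_HMN_0$. This set meets the $N$-orbit $P_HmN$ in the single $N_0$-orbit $P_HmN_0$. So the average of $f$ under $N_0$ is a multiple of $f^P(m)=0$ on each $P_HmN_0$, and it vanishes elsewhere. Thus $f$ has image zero in the $N$-coinvariants.
\end{proof}

\begin{prop}\label{key}
Let $\pi\subset\CS(H\bs G)$ be an irreducible subrepresentation. Then $R_P(\pi)$ embeds into $\CS(M_H\bs M)$. In particular, $R_P(\pi)$ is unitary and semisimple, and its irreducible summands are $M_H$-distinguished.
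\end{prop}

\begin{proof}
Write $x\in X$ in blocks $(x_{ij})_{1\leq i,j\leq r}$, and put
\[Y_d=\{x\in X\mid x_{ij}=0\text{ whenever }i-j>d\}.\]
These sets are closed and $P$-stable, with $Y_{r-1}=X$ and $Y_0=X\cap P$. For $d\geq1$, let $U_d=Y_d\smallsetminus Y_{d-1}$. Restriction of functions gives an exact sequence
\[0\longrightarrow R_P(\CS(U_d))\longrightarrow R_P(\CS(Y_d))\longrightarrow R_P(\CS(Y_{d-1}))\longrightarrow0.\]

For $x\in U_d$, the blocks $x_{ij}$ with $i-j=d$ are not all zero. They are unchanged by $N$, and they are multiplied by $\varpi^{-d}$ under the central element
\[z=\diag(\varpi1_{n_1},\varpi^21_{n_2},\dots,\varpi^r1_{n_r})\]
of $M$. Let $\nu(x)$ be the least valuation of an entry of these blocks. Then $\nu:U_d\to\BZ$ is locally constant and $N$-invariant, so
\[\CS(U_d)_N=\bigoplus_{t\in\BZ}\CS(\nu^{-1}(t))_N.\]
The invertible operator $z$ shifts this grading by $d\,\val(\varpi)\neq0$. Hence the $z$-translates of any nonzero vector of $R_P(\CS(U_d))$ span an infinite-dimensional space.

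In an admissible representation of $M$, on the other hand, the $z$-translates of a vector span a finite-dimensional space, because $z$ is central. So an admissible subrepresentation of $R_P(\CS(Y_d))$ meets $R_P(\CS(U_d))$ trivially, and embeds into $R_P(\CS(Y_{d-1}))$. Apply this to $R_P(\pi)\subset R_P(\CS(X))$ for $d=r-1,\dots,1$, and then use Lemma \ref{closed}. We obtain
\[R_P(\pi)\hookrightarrow R_P(\CS(X\cap P))\hookrightarrow\CS(M_H\bs M).\]

As $M$ and $M_H$ are unimodular, the last space carries an invariant $L^2$-inner product. Thus $R_P(\pi)$ is unitary and admissible, hence semisimple. Evaluation at the base point is a nonzero $M_H$-invariant form on every nonzero subrepresentation of $\CS(M_H\bs M)$.
\end{proof}

\section{Supports of relative matrix coefficients}\label{sec:support}

Here it is convenient to change the base point of $X$ to the antidiagonal permutation matrix $w=w_n$. Its stabilizer
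\[H'=\{g\in G\mid g=w\bar gw\}\]
is conjugate to $H$ by Lemma \ref{H90}. For $1\leq k\leq n/2$, let $P_k=M_kN_k$ be the standard parabolic subgroup of type $(k,n-2k,k)$, the middle block being absent if $n=2k$. Put
\[a_k=\diag(\varpi1_k,\,1_{n-2k},\,\varpi^{-1}1_k),\]
and let $A^+$ be the monoid generated by the $a_k$. We begin with the polar decomposition for our pair; see \cite{BO,DS} for general symmetric spaces.

\begin{lem}\label{polar}
There is a compact set $\Omega\subset G$ such that $G=H'A^+\Omega$.
\end{lem}

\begin{proof}
We must show that $X=w\cdot A^+\Omega$. An element $x\in X$ is the matrix of the semilinear involution $s(v)=x\bar v$ of $E^n$, and $x\cdot g$ is the matrix of $s$ in the basis formed by the columns of $g$.

Let $L=\CO^n$ and $L^*=\Hom_\CO(L,\CO)$, and suppose that $sL\not\subset L$. Choose $v\in L$ and $\lambda\in L^*$ so that $t=\lambda(sv)$ has maximal absolute value. Then $|t|>1$ and $sL\subset tL$, so
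\[v'=t^{-1}sv\in L,\qquad\lambda'=\overline{t^{-1}\lambda\circ s}\in L^*.\]
We have $\lambda(v')=\lambda'(v)=1$, while $\lambda'(v')=(t\bar t)^{-1}\overline{\lambda(v)}$ lies in the maximal ideal. The matrix pairing $\lambda,\lambda'$ with $v,v'$ is therefore invertible over $\CO$, and
\[L=\CO v'\oplus(L\cap V')\oplus\CO v,\qquad V'=\ker\lambda\cap\ker\lambda'.\]
The space $V'$ is $s$-stable, since $s$ exchanges the two kernels. Repeat the construction with $L\cap V'$ until the remaining lattice is $s$-stable. This gives $\kappa\in\GL_n(\CO)$ and $0\leq k\leq n/2$ such that the nonzero entries of $x\cdot\kappa$ lie in
\begin{itemize}
\item the positions $(i,n+1-i)$ and $(n+1-i,i)$ for $i\leq k$, where they equal $t_i$ and $\bar t_i^{-1}$ respectively, with $|t_1|\geq\cdots\geq|t_k|>1$;
\item a central block $y\in\GL_{n-2k}(\CO)$ with $y\bar y=1$.
\end{itemize}

Such matrices $y$ form a compact set. By Lemma \ref{H90}, $y=w_{n-2k}\cdot g_0$ with $g_0$ in a fixed compact subset of $\GL_{n-2k}(E)$. Write $t_i=\varpi^{-2m_i}u_i$ with $1\leq|u_i|<|\varpi|^{-2}$, so that $m_1\geq\cdots\geq m_k\geq0$. Then $x\cdot\kappa=w\cdot ag$, where
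\[a=\diag(\varpi^{m_1},\dots,\varpi^{m_k},1_{n-2k},\varpi^{-m_k},\dots,\varpi^{-m_1})\in A^+,\qquad g=\diag(u_1^{-1},\dots,u_k^{-1},g_0,1_k).\]
The element $g\kappa^{-1}$ lies in a compact set independent of $x$.
\end{proof}

The next statement is a variant of one direction of the Kato--Takano criterion \cite[Theorem 6.9]{KT08}.

\begin{prop}\label{support}
Let $\pi\in\Rep(G)$ be irreducible. Assume that no $R_{P_k}(\pi)$, $1\leq k\leq n/2$, has a composition factor $\tau_1\boxtimes\tau_2\boxtimes\tau_3$ with $\tau_1\cong\bar\tau_3^\vee$. Then all relative matrix coefficients of $\pi$ have compact support modulo $H$.
\end{prop}

\begin{proof}
We may replace $H$ by its conjugate $H'$. Let $\ell\in\Hom_{H'}(\pi,\BC)$. For $v\in\pi$ the set $\pi(\Omega)v$ is finite. By Lemma \ref{polar}, it is thus enough to show that for every $v$, the function
\[\phi_v(a)=\ell(\pi(a)v),\qquad a\in A^+,\]
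has finite support.

\medskip\noindent\emph{Step 1: smoothing $\ell$.}
Given $v$, let $C$ be the group of lower triangular matrices in a principal congruence subgroup fixing $v$. For $a\in A^+$ we have $a^{-1}Ca\subset C$, so $C$ fixes $\pi(a)v$. If $Y$ is a strictly upper triangular matrix, then $Y+w\bar Yw\in\mathrm{Lie}(H')$ and $w\bar Yw$ is lower triangular. Hence $\mathrm{Lie}(H')+\mathrm{Lie}(C)=\mathrm{Lie}(G)$, and $H'C$ is a neighbourhood of $1$. Choose a principal congruence subgroup $K\subset H'C$, of positive level, whose lower triangular elements lie in $C$. Then
\begin{equation}\label{smooth}
\ell(\pi(ga)v)=\ell(\pi(a)v)\qquad(g\in K,\ a\in A^+).
\end{equation}

\medskip\noindent\emph{Step 2: vanishing along rays.}
Fix $k$, and let $W\subset\pi$ be the subspace of those $v$ for which $\phi_v(a_k^j)=0$ for all large $j$. We claim that $W=\pi$.

Let $v\in\pi$. For $u\in N_k$ we have $a_k^jua_k^{-j}\to1$, so $\pi(u)v-v\in W$ by \eqref{smooth}. Also $\pi(h)v-v\in W$ for
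\[h=\diag(g,\,1_{n-2k},\,w_k\bar gw_k),\qquad g\in\GL_k(E),\]
since $h$ lies in $H'$ and commutes with $a_k$. Note that $\delta_{P_k}(h)=1$. A nonzero linear form on $\pi/W$ would therefore give a nonzero form on $R_{P_k}(\pi)$ invariant under all such $h$. Some composition factor $\tau_1\boxtimes\tau_2\boxtimes\tau_3$ would then carry such a form as well. This implies $\tau_1\cong\bar\tau_3^\vee$, contrary to the assumption.

\medskip\noindent\emph{Step 3: uniformity.}
Fix $v$, with $C$ and $K$ as in Step 1. Let $e_K:\pi\to\pi^K$ be the averaging projector, and put $\ell_K=\ell\circ e_K$. By \eqref{smooth}, $\phi_v(a)=\ell_K(\pi(a)v)$. Each $g\in K$ factors as $g=uc$, with $u\in K$ upper unipotent and $c\in C$. For $a,b\in A^+$ we then have
\[agb=(aua^{-1})\,ab\,(b^{-1}cb)\in K\,ab\,C,\]
so that $\ell_K(\pi(agb)v)=\phi_v(ab)$. Averaging over $g$ gives
\[\phi_v(ab)=\ell_K\bigl(\pi(a)\,e_K\pi(b)v\bigr).\]
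The vectors $e_K\pi(b)v$ lie in the finite-dimensional space $\pi^K$. Hence there are $b_1,\dots,b_m\in A^+$ such that every function $a\mapsto\phi_v(ab)$ is a linear combination of the functions $a\mapsto\phi_v(ab_i)$. Step 2, applied to the vectors $\pi(b_i)v$, provides $J$ such that $\phi_v(a_k^jb_i)=0$ for all $i$, all $k$ and all $j\geq J$. So $\phi_v$ vanishes on $\bigcup_ka_k^JA^+$, whose complement in $A^+$ is finite.
\end{proof}

\section{The Flicker--Rallis case}

\begin{prop}\label{if}
Let $P=MN$ be standard, and let $\sigma=\sigma_1\boxtimes\cdots\boxtimes\sigma_r\in\Rep(M)$ be irreducible, regular, $M_H$-distinguished and supercuspidal. Then $\pi=I_P^G\sigma$ is RSC.
\end{prop}

\begin{proof}
By Theorem \ref{BZ}(ii), $\pi$ is irreducible. Take $0\neq\lambda\in\Hom_{M_H}(\sigma,\BC)$. By \eqref{modulus}, the integral
\[\ell(f)=\int_{P_H\bs H}\lambda(f(h))\,dh,\qquad f\in I_P^G\sigma,\]
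over the compact subset $P_H\bs H$ of $P\bs G$ defines an $H$-invariant form. Choose $f$ with $\lambda(f(1))=1$, and cut it off to a small neighbourhood of the base point of $P\bs G$. Then $\ell(f)>0$, so $\pi$ is distinguished.

Let $\tau_1\boxtimes\tau_2\boxtimes\tau_3$ be a composition factor of $R_{P_k}(\pi)$. By Theorem \ref{BZ}(i) and the transitivity of Jacquet functors, the cuspidal supports of $\tau_1,\tau_2,\tau_3$ add up to $\{\sigma_1,\dots,\sigma_r\}$. As $\sigma$ is regular, those of $\tau_1$ and $\tau_3$ are disjoint. By Theorem \ref{Flicker}, applied to the $\sigma_i$, the representations $\tau_3$ and $\bar\tau_3^\vee$ have the same cuspidal support. Hence $\tau_1\not\cong\bar\tau_3^\vee$, and Proposition \ref{support} applies.
\end{proof}

\begin{prop}\label{onlyif}
Every irreducible subrepresentation $\pi\subset\CS(H\bs G)$ is isomorphic to some $I_P^G\sigma$ as in Proposition \ref{if}.
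\end{prop}

\begin{proof}
Choose an embedding $\pi\hookrightarrow I_P^G\sigma$, with $P=MN$ standard and $\sigma=\sigma_1\boxtimes\cdots\boxtimes\sigma_r$ irreducible and supercuspidal. Then $\sigma$ is a quotient of $R_P(\pi)$, so it is $M_H$-distinguished by Proposition \ref{key}. Theorem \ref{BZ}(ii) now gives $\pi\cong I_P^G\sigma$.

We count the multiplicity of $\sigma$ in $R_P(\pi)$ in two ways. Since $R_P(\pi)$ is semisimple by Proposition \ref{key}, it equals
\[\dim\Hom_M(R_P(\pi),\sigma)=\dim\Hom_G(\pi,I_P^G\sigma)=\dim\Hom_G(\pi,\pi)=1.\]
By Theorem \ref{BZ}(i), it is also the number of $s\in S_r$ such that $\sigma_{s(i)}\cong\sigma_i$ for all $i$. So $\sigma$ is regular.
\end{proof}

Together, the two propositions give Theorem \ref{main} in the following form.

\begin{thm}
For an irreducible $\pi\in\Rep(G)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\pi$ is RSC;
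\item $\pi$ embeds into $\CS(H\bs G)$;
\item $\pi\cong I_P^G\sigma$, with $P=MN$ standard and $\sigma$ irreducible, regular, $M_H$-distinguished and supercuspidal.
\end{enumerate}
\end{thm}

\begin{proof}
If $\pi$ is RSC and $0\neq\ell\in\Hom_H(\pi,\BC)$, then $v\mapsto\ell(\pi(\cdot)v)$ embeds $\pi$ into $\CS(H\bs G)$. So (a) implies (b). Proposition \ref{onlyif} shows that (b) implies (c), and Proposition \ref{if} that (c) implies (a).
\end{proof}

\begin{example}
Let $n=2$, and let $B$ be the standard Borel subgroup. The characters of $G$ and the twists of the Steinberg representation are not RSC, because their Jacquet modules along $B$ are not unitary. Now let $\chi_1,\chi_2$ be characters of $E^\times/F^\times$, and let $\pi=I_B^G(\chi_1\boxtimes\chi_2)$. If $\chi_1\neq\chi_2$, then $\pi$ is RSC, and $R_B(\pi)$ is the sum of two unitary characters. If $\chi_1=\chi_2$, then $R_B(\pi)$ is a non-split self-extension of $\chi_1\boxtimes\chi_1$, and $\pi$ is distinguished but not RSC.
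\end{example}

\end{document}
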